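\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\S{\mathcal S}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cN{\mathcal N}
\def\fS{\mathfrak S}
\def\p{\mathfrak p}
\def\one{{\bf 1}}
\def\gr{{\rm gr}\,}
\def\Res{{\rm Res}}
\def\Hom{{\rm Hom}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Poincar\'e--Birkhoff--Witt theorem\\[3pt] for quantum vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study quantum vertex algebras over $\C$ given by generators and possibly nonlinear operator product relations, with leading terms governed by a unitary rational quantum Yang-Baxter operator $\S(x)$. We impose a freeness hypothesis, which holds for every $\S(x)$ without a pole at $x=0$ and for many with poles. We prove that the relations define an algebra of PBW type if and only if they are consistent on three points, and that this algebra is then a nondegenerate quantum vertex algebra. As applications, we determine exactly when Li's algebra $V(H,\S)$ is of PBW type, and we attach a nondegenerate quantum vertex algebra to the Zamolodchikov-Faddeev algebra of every regular $S$-matrix with invertible partial transpose, including Yang's.
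\end{abstract}

\section{Introduction}

A vertex algebra is usually specified by generating fields and their operator product expansions. What justifies this is a PBW theorem: if the expansions satisfy skew-symmetry and the Jacobi identity, then the algebra they define has a basis of ordered monomials. For linear expansions this is the theory of enveloping vertex algebras (see \cite{kac}, \cite{bd}), and for nonlinear ones it is a theorem of De Sole and Kac \cite{dk}. The purpose of this paper is to prove such a theorem for quantum vertex algebras.

Quantum vertex operator algebras were introduced by Etingof and Kazhdan \cite{ek} as formal deformations over $\C[[h]]$. Li (\cite{li1}, \cite{li2}) developed a theory over $\C$, in which the braiding need not be close to the identity. In a weak quantum vertex algebra any two vertex operators can be exchanged, at the cost of a finite sum with coefficients in $\C((x))$. If the algebra is nondegenerate, these coefficients form a unitary solution of the quantum Yang-Baxter equation, and one has a quantum vertex algebra. Weak quantum vertex algebras can be built on universal vacuum modules (see \cite{li2}, and \cite{kong} for a recent construction). The hard part is to find the size of such a module, which may well be zero. De Sole, Gardini and Kac \cite{dgk} likewise single out the construction of quantum vertex algebras as a difficult problem.

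The test case proposed in \cite{li2} is modeled on the Zamolodchikov-Faddeev algebras of \cite{zz} and \cite{fa}. Let $H$ be a finite-dimensional space with a bilinear form, let $\S(x):H\otimes H\to H\otimes H\otimes\C[[x]]$ be linear, and write
\begin{equation}\label{eS}
\S(x)(b\otimes a)=\sum_r b^{(r)}\otimes a^{(r)}\otimes f_r(x).
\end{equation}
Denote by $V(H,\S)$ the universal vacuum module for the relations
\begin{equation}\label{eZF}
a(x_1)b(x_2)-\sum_r f_r(x_2-x_1)\,b^{(r)}(x_2)a^{(r)}(x_1)=\<a,b\>\,x_2^{-1}\delta\left(\frac{x_1}{x_2}\right).
\end{equation}
Li showed that if $\S(0)=1$ and $V(H,\S)$ is of PBW type, then it is a nondegenerate quantum vertex algebra. He expected the PBW property to hold whenever $\S(x)$ is a unitary Yang-Baxter operator. To our knowledge, the cases settled so far are a family built in \cite{li2} from commuting operators and the diagonal operators treated by Karel and Li \cite{kl}. The $S$-matrices of the standard integrable models lie outside this setting, since for them $\S(0)$ is plus or minus the flip.

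In this paper we consider relations of the following general form: the difference
$$a(x_1)b(x_2)-P(a,b;x_1,x_2)$$
is $\S$-symmetric and has no pole at $x_1=x_2$. Here $\S(x)$ is a unitary rational quantum Yang-Baxter operator, possibly with poles, and the \emph{contraction} $P$ is an arbitrary expression of lower degree in the generators, possibly nonlinear. These relations always define a weak quantum vertex algebra $V(\S,P)$. We first prove that $A(\S)=V(\S,0)$ is always nondegenerate, so that every such operator on a finite-dimensional space comes from a quantum vertex algebra (Theorem \ref{tnondeg}).

Our main result is Theorem \ref{tmain}. Under a freeness hypothesis on $\S$, it says that $\gr V(\S,P)=A(\S)$ if and only if $P$ satisfies a Jacobi condition involving only three generators at a time. In that case $V(\S,P)$ is a nondegenerate quantum vertex algebra. The hypothesis holds if $\S(x)$ has no pole, whatever $\S(0)$ may be. It also holds if $\S(x)$ preserves a decomposition into blocks and its poles occur only between different blocks. Conversely, every weak quantum vertex algebra with associated graded algebra $A(\S)$ is some $V(\S,P)$ (Proposition \ref{pconverse}).

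We then answer Li's question. For $\S(0)=1$, the module $V(H,\S)$ is of PBW type if and only if $\S(x)$ is a unitary Yang-Baxter operator and the form is skew-symmetric and $\S$-invariant (Corollary \ref{cLi}). The invariance cannot be omitted, so the expectation holds exactly after this correction. Theorem \ref{tLi} treats arbitrary $\S(0)$. Theorem \ref{tZF} treats the original Zamolodchikov-Faddeev algebras, for which one of the exchange operators may have a pole.

Our method is to identify the dual of $V(\S,P)$ with a space of correlation functions. The PBW property then becomes the problem of finding a function of $n$ variables with prescribed symmetry and prescribed poles on the diagonals. The Jacobi condition solves this problem up to codimension two, and a Koszul complex shows that there is no further obstruction. Several ideas here come from earlier work. Dual spaces were realized as spaces of functions by Feigin and Stoyanovsky \cite{fs}, and poles along diagonals underlie the theory of Beilinson and Drinfeld \cite{bd}. For \eqref{eZF} our equations are a local analogue of two of Smirnov's form factor axioms \cite{sm}. The reduction to three generators is modeled on the PBW criterion for Koszul algebras \cite{bg}. For constant $\S$ compare Gurevich's generalized Lie algebras \cite{gu}, and for Hilbert space representations of Zamolodchikov-Faddeev algebras see \cite{lm}.

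Section 2 constructs $V(\S,P)$. Section 3 establishes the nondegeneracy of $A(\S)$ and gives bases for it. Section 4 contains the PBW theorem, and Section 5 applies it to Zamolodchikov-Faddeev algebras.

\section{Weak quantum vertex algebras defined by generators and relations}

In this section we recall the basic notions, and we construct a weak quantum vertex algebra from a Yang-Baxter operator and a contraction. All vector spaces are over $\C$. Results of \cite{li2} are numbered as in the arXiv version.

A \emph{nonlocal vertex algebra} is a space $V$ with a vector $\one$ and a linear map $Y:V\to\Hom(V,V((x)))$, $Y(u,x)=\sum u_mx^{-m-1}$. One requires that $Y(\one,x)=1$, that $Y(u,x)\one\in u+xV[[x]]$, and that for $u,v,v'\in V$ and $l$ large
$$(x_0+x_2)^lY(u,x_0+x_2)Y(v,x_2)v'=(x_0+x_2)^lY(Y(u,x_0)v,x_2)v'.$$
It is a \emph{weak quantum vertex algebra} if it is \emph{$\S$-local}: for all $u,v$ there are $k\ge0$ and finitely many $u^{(r)},v^{(r)}\in V$ and $f_r\in\C((x))$ with
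\begin{equation}\label{eSlocal}
(x_1-x_2)^kY(u,x_1)Y(v,x_2)=(x_1-x_2)^k\sum_rf_r(x_2-x_1)Y(v^{(r)},x_2)Y(u^{(r)},x_1).
\end{equation}
A \emph{unitary rational quantum Yang-Baxter operator} on a space $H$ is a linear map $\S(x):H\otimes H\to H\otimes H\otimes\C((x))$ such that
$$\S_{21}(-x)\S(x)=1,\qquad \S_{12}(x)\S_{13}(x+z)\S_{23}(z)=\S_{23}(z)\S_{13}(x+z)\S_{12}(x).$$
A \emph{quantum vertex algebra} is a weak one with such an operator for which \eqref{eSlocal} holds with $\sum v^{(r)}\otimes u^{(r)}\otimes f_r(x)=\S(x)(v\otimes u)$. Finally, $V$ is \emph{nondegenerate} if for every $n$ the map
$$Z_n(u_1\otimes\cdots\otimes u_n\otimes f)=fY(u_1,x_1)\cdots Y(u_n,x_n)\one$$
is injective on $V^{\otimes n}\otimes\C((x_1))\cdots((x_n))$. We quote \cite[Theorem 2.16 and Proposition 3.14]{li2}.

\begin{thm}\label{tquote}
{\rm(1)} A nondegenerate weak quantum vertex algebra is a quantum vertex algebra, with a uniquely determined Yang-Baxter operator.

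{\rm(2)} Let a nonlocal vertex algebra $V$ have an increasing filtration $\{V_d\}_{d\ge0}$ with $\one\in V_0$ and $u_mv\in V_{d+e}$ for $u\in V_d$, $v\in V_e$. If $\gr V$ is nondegenerate, so is $V$.
\end{thm}

Put $\Delta=\prod_{i<j}(x_i-x_j)$ and $\cO_n=\C[[x_1,\dots,x_n]]$. For a vector space $W$ set
$$W\<x_1,\dots,x_n\>=W[[x_1,\dots,x_n]][\Delta^{-1}],\qquad \cR_n=\C\<x_1,\dots,x_n\>.$$
Expansion embeds $W\<x_1,\dots,x_n\>$ in $W((x_1))\cdots((x_n))$. An element has \emph{no pole along $x_i=x_j$} if it can be written with only the other differences in its denominator.

\begin{lem}\label{lrational}
Let $\mathcal U\subset\Hom(W,W((x)))$ be a space of fields which satisfy relations of the form \eqref{eSlocal} within $\mathcal U$. Suppose that $u(x)e\in W[[x]]$ for some $e\in W$ and all $u(x)\in\mathcal U$. Then every product $u_1(x_1)\cdots u_n(x_n)e$ lies in $W\<x_1,\dots,x_n\>$.
\end{lem}

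\begin{proof}
After multiplication by a high power of $\Delta$, any one of the fields can be moved to the right end, with coefficients in $\cO_n$. The result therefore contains no negative power of any variable.
\end{proof}

We now fix the following data:
\begin{itemize}
\item a finite-dimensional space $H$, graded by positive integers (the \emph{degree});
\item a decomposition $H=\bigoplus_\alpha H^\alpha$ into graded subspaces, indexed by a finite linearly ordered set of \emph{colors};
\item a unitary rational quantum Yang-Baxter operator $\S(x)$ on $H$ which preserves the degree on $H\otimes H$ and each $H^\alpha\otimes H^\beta$.
\end{itemize}
Any operator on a finite-dimensional space qualifies if we use one color and degree $1$.

For $G\in\Hom(H^{\otimes n},W\<x_1,\dots,x_n\>)$ we write $G(a_1,x_1;\dots;a_n,x_n)$ for its values. With the notation \eqref{eS}, set
$$(s_iG)(\dots;a,x_i;b,x_{i+1};\dots)=\sum_rf_r(x_{i+1}-x_i)\,G(\dots;b^{(r)},x_{i+1};a^{(r)},x_i;\dots).$$
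By unitarity and the Yang-Baxter equation, the $s_i$ define an action of the symmetric group $\fS_n$. It is semilinear over $\cR_n$, with $w(x_k)=x_{w(k)}$, and it permutes the \emph{color components}, that is, the restrictions of $G$ to the spaces $H^{\alpha_1}\otimes\cdots\otimes H^{\alpha_n}$. We call $G$ \emph{$i$-regular} if its components with $\alpha_i\le\alpha_{i+1}$ have no pole along $x_i=x_{i+1}$.

\begin{lem}\label{ltransport}
Let $k<l$ and $w(k)<w(l)$. A color component of $G$ has no pole along $x_k=x_l$ if and only if the corresponding component of $wG$ has none along $x_{w(k)}=x_{w(l)}$. In particular, if $w(i)=j$ and $w(i+1)=j+1$, then $w$ maps the $i$-regular elements onto the $j$-regular ones.
\end{lem}

\begin{proof}
A reduced expression for $w$ never exchanges the two slots in question. So the matrix of $w$ and its inverse involve $\S$ only at the other differences.
\end{proof}

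Let $\cT$ be the tensor algebra of $H\otimes\C[t,t^{-1}]$, and write $a_m=a\otimes t^m$. A \emph{word} is a product $u=a^1_{m_1}\cdots a^r_{m_r}$ with homogeneous \emph{letters} $a^j$. Its degree is $\sum\deg a^j$, and the empty word is denoted by $\one$.

A $W$-valued \emph{system of degree $\le d$}, where $d\le\infty$, is a family $F$ of linear maps $(H^{\otimes n})_{\le d}\to W\<x_1,\dots,x_n\>$ for $n\ge0$. Words are inserted in a system by the rule
\begin{multline*}
F(\dots;u,x;\dots)\\
=\Res_{y_1}\cdots\Res_{y_r}\,y_1^{m_1}\cdots y_r^{m_r}F(\dots;a^1,x+y_1;\dots;a^r,x+y_r;\dots).
\end{multline*}
Here $(y_j-y_k)^{-1}$ with $j<k$ is expanded in nonnegative powers of $y_k$, and the inverses of all other differences in nonnegative powers of the $y$'s. The result again has poles only on diagonals, and insertions at different points commute.

\begin{de}
A \emph{contraction} is a linear map $P:H\otimes H\to\cT\otimes\cT\otimes\C((x))$ such that, for homogeneous $a,b$, the element $P(a\otimes b)=\sum u\otimes v\otimes f(x)$ involves only words with $\deg u+\deg v<\deg a+\deg b$. Set
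$$(P_iF)(\dots;a,x_i;b,x_{i+1};\dots)=\sum f(x_i-x_{i+1})F(\dots;u,x_i;v,x_{i+1};\dots).$$
A system $F$ is a \emph{solution} if, for all $n$ and $i$,
\begin{equation}\label{erel}
F-P_iF\quad\mbox{is $s_i$-invariant and $i$-regular.}
\end{equation}
\end{de}

In degree $d$, the function $P_iF$ depends only on the values of $F$ in degrees less than $d$. By taking residues, \eqref{erel} remains true when the slots other than $i$ and $i+1$ carry words.

\begin{exa}
Ordinary operator product expansions are put in this form in Proposition \ref{pexplicit}. A contraction may also deform the exchange relation. If $H$ is a Lie algebra, $\S=1$ and
$$P(a\otimes b)=([a,b]_{-1}\otimes\one-\one\otimes[a,b]_{-1})\otimes(2x)^{-1},$$
then \eqref{erel} gives the commutation relations of the algebra $U(H\otimes t^{-1}\C[t^{-1}])$ studied in \cite{li2}.
\end{exa}

\begin{prop}\label{puniv}
For each finite $d$ there is a space $V^{(d)}$ with a universal solution of degree $\le d$. That is, every $W$-valued solution of degree $\le d$ is its image under a unique linear map $V^{(d)}\to W$.
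\end{prop}

\begin{proof}
We show by induction on $d$ that the poles of all solutions of degree $\le d$ have uniformly bounded order. This holds for the $P_iF$ by induction. Since $F-s_iF=P_iF-s_iP_iF$, it also holds for $F-wF$, for every $w\in\fS_n$. Choose $w$ with $w(k)=i$ and $w(l)=i+1$. By \eqref{erel}, the poles of $F$, and hence of $wF$, along $x_i=x_{i+1}$ are bounded on the components with $\alpha_i\le\alpha_{i+1}$. So the poles of $F$ along $x_k=x_l$ are bounded on the components with $\alpha_k\le\alpha_l$. Interchanging $k$ and $l$ covers the remaining components.

Thus $\Delta^NF$ is a power series for a fixed $N$. Take a generator for each of its Taylor coefficients. After clearing denominators, \eqref{erel} becomes a set of linear relations, each involving finitely many generators. Let $V^{(d)}$ be the space so presented.
\end{proof}

Set $V=V(\S,P)=\varinjlim V^{(d)}$, and let $V_d$ be the image of $V^{(d)}$. Then $V$ carries a universal solution $F$ of infinite degree. For a word $u$ we also write $u$ for the vector $F(u,0)\in V$. These vectors are the coefficients in the expansions of $F$, so $V_d$ is spanned by the words of degree $\le d$.

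\begin{lem}\label{llocal}
Let $F$ be a $W$-valued solution of degree $\le d$. Fix insertions of total degree $e$ at the points $x_j$ with $1\le j\le k$ and $j\ne p$. Expand
$$F(\dots;a_1,x_p+y_1;\dots;a_n,x_p+y_n;\dots)$$
in the $y$'s, leaving the differences $y_i-y_j$ in the denominator. The result is a solution of degree $\le d-e$ in the variables $y$, with values in $W\<x_1,\dots,x_k\>$.
\end{lem}

\begin{proof}
The relations \eqref{erel} involve only adjacent slots and differences of variables, so the expansion preserves them.
\end{proof}

Apply the lemma to the universal solution. The system obtained is the image of $F$ under a linear map $V\to V\<x_1,\dots,x_k\>$, which sends $u$ to $F(\dots;u,x_p;\dots)$. Hence the insertion of a word depends only on its class in $V$, and for $u_j\in V$
\begin{equation}\label{eOPE}
F(\dots;u_1,x+y_1;\dots;u_r,x+y_r;\dots)=F\bigl(\dots;F(u_1,y_1;\dots;u_r,y_r),x;\dots\bigr).
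\end{equation}

\begin{thm}\label{tweak}
With $Y(u,x)v=F(u,x;v,0)$, the space $V(\S,P)$ is a weak quantum vertex algebra generated by $H$. The product $Y(u_1,x_1)\cdots Y(u_n,x_n)\one$ is the expansion of $F(u_1,x_1;\dots;u_n,x_n)$, and $u_mv\in V_{d+e}$ for $u\in V_d$ and $v\in V_e$.
\end{thm}

\begin{proof}
The vacuum axioms and the assertion on the filtration follow from the definitions. The formula for products follows from \eqref{eOPE} with $x=0$, by induction on $n$. Also by \eqref{eOPE}, both $Y(u,x_1)Y(v,x_2)v'$ and $Y(Y(u,x_0)v,x_2)v'$, with $x_1=x_2+x_0$, are expansions of
$$F(u,x_1;v,x_2;v',0)\in V[[x_1,x_2]][x_1^{-1},x_2^{-1},(x_1-x_2)^{-1}].$$
This gives weak associativity. It also shows that the order of the pole along $x_1=x_2$ is at most that of $Y(u,x)v$, whatever $v'$ is.

For $\S$-locality it therefore suffices to find, for words $u$ and $v$ of total degree $d$, a finite sum
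\begin{equation}\label{eexch}
F(\dots;u,x_1;v,x_2;\dots)=\sum_j g_j(x_2-x_1)F(\dots;v_j,x_2;u_j,x_1;\dots)
\end{equation}
which is valid for all other insertions, with $g_j\in\C((x))$ and $\deg u_j+\deg v_j\le d$. We use induction on $d$. For two letters we have $F=s_iF+P_iF-s_iP_iF$. The first and last terms are in the required order, and the middle one has lower degree, so the induction hypothesis applies to it.

In general, replace $u$ and $v$ by their letters, at points $x_1+y_k$ and $x_2+y'_l$. Move the insertions of the second group past those of the first, one at a time. At every stage a term either consists of letters or has total degree less than $d$, so each exchange is available. The coefficients lie in $\C((x_2-x_1))[[y,y']]$. Now apply \eqref{eOPE} to both groups and take the residues in $y$ and $y'$ which define $u$ and $v$. The total degree in $y,y'$ of the correlation functions is bounded below, so only finitely many Taylor coefficients contribute. This gives \eqref{eexch}.
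\end{proof}

We call $A=A(\S)=V(\S,0)$ the \emph{$\S$-symmetric algebra}. For $P=0$ the relations mix neither degrees nor numbers of variables. So $A$ is graded both by degree, $A=\bigoplus A_d$, and by the number of letters.

A solution for $P$ of degree $\le d$ which vanishes in lower degrees is the same as a solution for $P=0$ concentrated in degree $d$. Hence the sequence
\begin{equation}\label{eexact}
V^{(d-1)}\to V^{(d)}\to A_d\to0
\end{equation}
is exact. We obtain a surjection $A\to\gr V$ sending each word to its class. It carries the universal solution of $A$ to the leading part of that of $V$, so it is a homomorphism of nonlocal vertex algebras. We say that $V(\S,P)$ is \emph{of PBW type} if this homomorphism is bijective.

\begin{lem}\label{lextend}
The following are equivalent: $V(\S,P)$ is of PBW type; for all $d$, every solution of degree $\le d-1$ extends to degree $\le d$; the same holds for $\C$-valued solutions.
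\end{lem}

\begin{proof}
Each extension property says that all maps $V^{(d-1)}\to V^{(d)}$ are injective. If they are, then $V_d=V^{(d)}$, and \eqref{eexact} gives $V_d/V_{d-1}=A_d$. Conversely, if $A\to\gr V$ is injective, then \eqref{eexact} and induction on $d$ show that $V^{(d)}\to V$ is injective.
\end{proof}

\section{Nondegeneracy of $\S$-symmetric algebras}

In this section we prove that $A(\S)$ is nondegenerate, with no condition on the poles of $\S$. We then introduce the freeness hypothesis and give bases.

Define an $\fS_n$-stable $\cO_n$-module
$$L_n=\{G\in\Hom(H^{\otimes n},\cR_n)\mid wG\mbox{ is $i$-regular for all $w$ and $i$}\}.$$
The dual of the $n$-letter part of $A$ is $L_n^{\fS_n}$. In particular $H$ embeds in $A$, because $L_1=\Hom(H,\C[[x]])$. The following proof separates points, much as the partial fraction argument in \cite[Proposition 1.12]{ek} does.

\begin{thm}\label{tnondeg}
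The algebra $A(\S)$ is a nondegenerate quantum vertex algebra, and its Yang-Baxter operator restricts to $\S$ on $H\otimes H$.
\end{thm}

\begin{proof}
By Theorems \ref{tweak} and \ref{tquote} it suffices to prove that each $Z_n$ is injective. Put $\K=\C((x_1))\cdots((x_n))$ and choose a basis of $A$ consisting of words. Suppose that
\begin{equation}\label{ekernel}
\sum_\lambda f_\lambda\,F(u^\lambda_1,x_1;\dots;u_n^\lambda,x_n)=0
\end{equation}
for all $\C$-valued solutions $F$. Here the sum runs over finitely many distinct $n$-tuples of basis words, and $f_\lambda\in\K$. The \emph{type} of a tuple is the list $k=(k_1,\dots,k_n)$ of the numbers of letters in its words.

Fix a type $k$ and let $m=\sum k_i$. Divide variables $z_1,\dots,z_m$ into consecutive groups of sizes $k_i$, and let $\fS_k\subset\fS_m$ be the subgroup preserving each group. Let $D$ be the product of the differences $z_a-z_b$, $a<b$, between different groups. For $F_i\in L_{k_i}^{\fS_{k_i}}$ set
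$$\Phi=D^N\,F_1\otimes\cdots\otimes F_n.$$
For large $N$ we have $\Phi\in L_m$. Indeed, the conditions for two variables in the same group hold by Lemma \ref{ltransport}, and the others hold because of the factor $D^N$. So for every polynomial $p\in\C[z]^{\fS_k}$ the function
$$F=\sum_{w\in\fS_m/\fS_k}w(p\Phi)$$
is a solution, concentrated in $m$ variables. Substitute it in \eqref{ekernel}. The resulting identity is linear in $p$, so it holds for $p\in\K[z]^{\fS_k}$ as well.

For a type $k'$ with sum $m$, let $\xi_{k'}\in\K^m$ be the point in which $x_i$ is repeated $k'_i$ times. The contribution of $w(p\Phi)$ to a term of type $k'$ depends only on a finite jet of $p$ at $w^{-1}\xi_{k'}$. This point equals $\xi_k$ only if $k'=k$ and $w\in\fS_k$. By the Chinese remainder theorem and averaging over $\fS_k$, we can choose $p$ which agrees with $D^{-N}$ to high order at $\xi_k$ and vanishes to high order at all the other points. Then \eqref{ekernel} becomes
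$$\sum_{\lambda\text{ of type }k}f_\lambda\prod_iF_i(u_i^\lambda,x_i)=0.$$
Let $F_i$ run through functionals dual to the finitely many words $u_i^\lambda$ which occur. The matrix $(F_i(u,x_i))$ is the identity at $x_i=0$, so it is invertible over $\K$. Hence $f_\lambda=0$ for all $\lambda$ of type $k$.
\end{proof}

\begin{de}
We call $\S$ \emph{free} if $L_n$ is a free $\cO_n$-module for every $n$. We call it \emph{regular on} $H^\alpha\otimes H^\beta$ if its restriction to this space has no pole at $x=0$.
\end{de}

If $\S$ is regular on $H^\alpha\otimes H^\alpha$, then by unitarity so is its inverse. In that case let $B^\alpha$ be the quotient of the tensor algebra of $H^\alpha\otimes t^{-1}\C[t^{-1}]$ by the relations
$$a_{-m}b_{-n}=\sum_rf_r(0)\,b^{(r)}_{-n}a^{(r)}_{-m}\qquad(m,n\ge1).$$
For $\S(0)=1$ this is the symmetric algebra.

\begin{prop}\label{pfree}
Suppose that $\S$ is regular on each $H^\alpha\otimes H^\alpha$. Then $\S$ is free. Choose for each $\alpha$ a basis of $B^\alpha$ consisting of words. Then the products of one such word of each color, in increasing order of the colors, form a basis of $A(\S)$.
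\end{prop}

\begin{proof}
The module $L_n$ is the direct sum of its color components, and each of them is carried by a permutation to one with $\alpha_1\le\cdots\le\alpha_n$. Consider such a sorted component, and let $k<l$. By Lemma \ref{ltransport}, the conditions coming from permutations with $w(k)=i$, $w(l)=i+1$ say that there is no pole along $x_k=x_l$. Permutations with $w(l)=i$, $w(k)=i+1$ impose nothing if $\alpha_k<\alpha_l$. If $\alpha_k=\alpha_l$ they impose the same condition as before, by regularity. So the component is $\Hom(H^{\alpha_1}\otimes\cdots\otimes H^{\alpha_n},\cO_n)$, and $L_n$ is free.

An element of $L_n^{\fS_n}$ amounts to a choice of sorted components, each invariant under the permutations which preserve its colors. Its value on a sorted word $a^1_{-m_1}\cdots a^n_{-m_n}$ with all $m_j\ge1$ is the coefficient of $\prod x_j^{m_j-1}$. The lowest homogeneous part of an invariant is invariant for the action defined by $\S(0)$. Conversely, averaging lifts any homogeneous invariant for that action to an invariant with the same lowest part. These homogeneous invariants form the graded dual of $\bigotimes_\alpha B^\alpha$. By induction on the polynomial degree, there is therefore exactly one invariant with prescribed values on the chosen products. Hence these products form a basis.
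\end{proof}

The poles between different colors are unrestricted here. For example, the proposition applies to every diagonal operator if each basis vector has its own color, because $f(x)f(-x)=1$ forces $f\in\C[[x]]$.

\section{The PBW theorem}

In this section we prove that consistency on three points implies the PBW property. We then write out the condition for operators without poles, and we prove a converse.

\begin{de}\label{dJacobi}
A contraction $P$ satisfies the \emph{Jacobi condition} if the following holds. For every $d$ and every $W$-valued solution $F$ of degree $\le d-1$, there is a linear map $G:(H^{\otimes3})_d\to W\<x_1,x_2,x_3\>$ such that $G-P_iF$ is $s_i$-invariant and $i$-regular for $i=1,2$.
\end{de}

It is enough to check this for the universal solution, and only finitely many $d$ occur.

\begin{thm}\label{tmain}
Let $\S$ be free. Then $V(\S,P)$ is of PBW type if and only if $P$ satisfies the Jacobi condition. In this case $V(\S,P)$ is a nondegenerate quantum vertex algebra, and any basis of $A(\S)$ consisting of words is a basis of $V(\S,P)$.
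\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{lextend}. The last sentence follows from the PBW property and Theorems \ref{tquote}, \ref{tweak} and \ref{tnondeg}.

Assume the Jacobi condition, and let $F$ be a $\C$-valued solution of degree $\le d-1$. By Lemma \ref{lextend} we must extend it to degree $d$. This can be done for each number $n$ of variables separately, and there is nothing to prove for $n=1$. Fix $n\ge2$ and set
$$E=\Hom((H^{\otimes n})_d,\cR_n),\qquad \pi_i=P_iF\in E.$$
Call $G$ an \emph{$i$-solution} if $G-\pi_i$ is $s_i$-invariant and $i$-regular. We need an element of $E$ which is an $i$-solution for all $i$.

\medskip
\emph{Step 1: two indices at a time.} The function $\pi_i$ is an $i$-solution. If $|i-j|\ge2$, then
$$G_0=\pi_i+\pi_j-P_iP_jF$$
is both an $i$-solution and a $j$-solution. Indeed $G_0-\pi_i=P_j(F-P_iF)$, and on the right $F$ occurs only in degrees less than $d$, where \eqref{erel} holds. The same applies with $i$ and $j$ interchanged.

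For the indices $i$ and $i+1$ we pass to a completion. Let $\cO'$ be obtained from $\cO_n$ by inverting all differences except the three among $x_i,x_{i+1},x_{i+2}$. Let $\mathfrak a\subset\cO'$ be the prime ideal generated by these three. Write $x_{i+r-1}=x+y_r$ with $y_1+y_2+y_3=0$. The $\mathfrak a$-adic completion of $\cO'$ is
$$\Lambda=\cR_{n-2}[[y_1,y_2,y_3]]/(y_1+y_2+y_3),$$
where the variables of $\cR_{n-2}$ are $x$ and the remaining $x_k$. The ring $\cR_n$ embeds in $\Lambda[\Delta(y)^{-1}]$. Since $\Lambda$ is faithfully flat over $(1+\mathfrak a)^{-1}\cO'$, we have:
\begin{quote}
$(*)$ A finite system of linear equations over $\cO'$ which is solvable in $\Lambda$ is solvable in $\cO'_\p$, for every prime $\p\supset\mathfrak a$.
\end{quote}
In particular, if an element of $\cR_n$ has no pole along one of the three diagonals in $\Lambda[\Delta(y)^{-1}]$, then it has none in $\cR_n$.

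Fix letters of total degree $e$ in the other $n-3$ slots. Lemma \ref{llocal} gives an $\cR_{n-2}$-valued solution of degree $\le d-e-1$. Apply the Jacobi condition to it in degree $d-e$, and restrict to $y_1+y_2+y_3=0$. Doing this for a basis of the other letters, we obtain a function $G_0$ with values in $\Lambda[\Delta(y)^{-1}]$ which is both an $i$-solution and an $(i+1)$-solution.

\medskip
\emph{Step 2: an action of $\fS_n$.} On $\tilde E=E\oplus\cR_n$ define semilinear maps
$$\sigma_i(G,\lambda)=\bigl(s_iG+(s_i\lambda)(\pi_i-s_i\pi_i),\ s_i\lambda\bigr).$$
They restrict to the $s_i$ on $E$, and $(G,1)$ is fixed by $\sigma_i$ exactly when $G-\pi_i$ is $s_i$-invariant. Consider a Coxeter relation $(s_is_j)^m=1$. The map $(\sigma_i\sigma_j)^m$ is $\cR_n$-linear and is the identity on $E$ and on $\tilde E/E$. So it has the form $(G,\lambda)\mapsto(G+\lambda c,\lambda)$ with $c\in E$. By Step 1 it fixes a vector $(G_0,1)$, possibly after an injective extension of scalars. Hence $c=0$, and the $\sigma_i$ define an action of $\fS_n$.

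\medskip
\emph{Step 3: the conditions along the diagonals.} Let $\cN_i$ be the set of $(G,\lambda)\in\tilde E$ such that $\lambda$ has no pole along $x_i=x_{i+1}$ and $G-\lambda\pi_i$ is $i$-regular. We claim that
\begin{equation}\label{etransport}
w\cN_i=\cN_j\quad\mbox{ if }w(i)=j\mbox{ and }w(i+1)=j+1.
\end{equation}
Treating the two slots as one, we see that such a $w$ is a product of moves of two kinds and their inverses. The first is $w=s_m$ with $|m-i|\ge2$ and $j=i$. The second is $w=s_is_{i+1}$ with $j=i+1$. In both cases Step 1 provides a vector $(G_0,1)$ fixed by $w$ such that $G_0-\pi_i$ is $i$-regular and $G_0-\pi_j$ is $j$-regular. Write $w(\pi_i,1)=(G',1)$. Then
$$G'-\pi_j=w(\pi_i-G_0)+(G_0-\pi_j)$$
is $j$-regular by Lemma \ref{ltransport}, together with $(*)$ in the second case. Another application of Lemma \ref{ltransport} now gives \eqref{etransport}.

For $k\ne l$ we may therefore define $\cN_{kl}=w^{-1}\cN_i$, using any $w$ and $i$ with $w(k)=i$ and $w(l)=i+1$. Every element of $\tilde E$ lies in $\cN_{kl}$ after multiplication by a power of $x_k-x_l$. Membership in $\cN_{kl}$ is unaffected by multiplication by an element of $\cO_n$ prime to $x_k-x_l$. Set
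$$M=\bigcap_{k\ne l}\cN_{kl}.$$
This is an $\fS_n$-stable $\cO_n$-module. Its intersection $L$ with $E$ is the degree $d$ summand of $L_n$, so $L$ is free. The projection of $M$ to the second component is an $\fS_n$-stable ideal $I\subset\cO_n$.

\medskip
\emph{Step 4: no prime $\p$ of height at most two contains $I$.} The differences $x_k-x_l$ lying in $\p$ span a space of dimension at most two. After a permutation of the variables, they are the differences in the span of $\{x_i-x_{i+1}\mid i\in J\}$, where $|J|\le2$. It suffices to find $(G,\lambda)$ with $\lambda\in\cO_n\setminus\p$ which lies in $\cN_{kl}$ whenever $x_k-x_l\in\p$. For then we can multiply by a high power of the other differences to obtain an element of $M$.

By Step 1 there is a vector $(G_0,1)$ which is fixed by $\sigma_i$ and satisfies the condition defining $\cN_i$, for all $i\in J$. Any $(k,l)$ with $x_k-x_l\in\p$ is carried to some $(i,i+1)$, $i\in J$, by the group generated by these $\sigma_i$. So $(G_0,1)$ satisfies the condition defining $\cN_{kl}$.

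Unless $J=\{i,i+1\}$, we have $G_0\in E$ and we are done. If $J=\{i,i+1\}$, write $G_0=\Delta(y)^{-N}G'$ with $G'$ defined over $\Lambda$. Each of the six conditions says that certain $\cO'$-linear combinations of $1$ and the entries of $G'$ are divisible by a fixed power of $x_k-x_l$. This is a finite linear system. By $(*)$ it has a solution over the localization at $\p$, and clearing denominators gives $(G,\lambda)$.

\medskip
\emph{Step 5: $I=\cO_n$.} Suppose not. By Step 4 the ideal $I$ has height at least three. Since $\cO_n$ is Cohen-Macaulay, $I$ contains a regular sequence $f_1,f_2,f_3$. Choose $(G_r,f_r)\in M$. The elements $c_{rs}=f_sG_r-f_rG_s$ lie in $L$, and
$$f_1c_{23}-f_2c_{13}+f_3c_{12}=0.$$
Since $L$ is free, the Koszul complex of the sequence with coefficients in $L$ is acyclic. So $c_{rs}=f_sg_r-f_rg_s$ for some $g_r\in L$. In particular
$$f_2(G_1-g_1)=f_1(G_2-g_2).$$
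As $f_1$ and $f_2$ are coprime in the factorial ring $\cO_n$, there is $G\in E$ with $G_r-g_r=f_rG$ for $r=1,2$. Thus $f_1(G,1)$ and $f_2(G,1)$ lie in $M$. Each $x_k-x_l$ is prime to $f_1$ or to $f_2$, so $(G,1)\in M$. This is a contradiction.

\medskip
Finally, take $(G,1)\in M$ and average it over $\fS_n$. The average is fixed by every $\sigma_i$ and lies in every $\cN_i$. Its first component is therefore an $i$-solution for all $i$.
\end{proof}

\begin{rem}
Freeness is used only in Step 5. We do not prove the theorem for operators which are not free.
\end{rem}

We next make the Jacobi condition explicit when there is one color and $\S$ has no pole. Let $c_j:H\otimes H\to\cT$, $j\ge0$, be linear maps which lower the degree, almost all of them zero. They are the proposed values of the products $a_jb$. Define contractions by
$$Q(a\otimes b)=\sum_j\one\otimes c_j(a,b)\otimes x^{-j-1},\qquad P_iF=\tfrac12(Q_iF+s_iQ_iF).$$
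In the next statement each identity is imposed on tensors of degree $d$, for every $d$, with $F$ the universal solution of degree $\le d-1$. The symbols $\iota_{12}$ and $\iota_{21}$ denote expansion in nonnegative powers of $x_2$ and of $x_1$, respectively.

\begin{prop}\label{pexplicit}
Assume \emph{skew-symmetry}: for $n=2$, the function $Q_1F-s_1Q_1F$ has no pole. Then \eqref{erel} says that $F$ is $\fS_n$-invariant and that $F-Q_iF$ has no pole along $x_i=x_{i+1}$. The Jacobi condition is equivalent to the following two conditions for $n=3$.

{\rm(H)} The function $Q_2F-s_1s_2Q_1F$ has no pole along $x_2=x_3$.

{\rm(J)} For all $p,q\ge0$, with $x_3=0$,
\begin{multline*}
\Res_{x_1}\Res_{x_2}x_1^px_2^q\,(\iota_{12}Q_2F-\iota_{21}s_1Q_2F)\\
=\Res_{x_2}\Res_z(x_2+z)^px_2^q\,Q_1F|_{x_1=x_2+z}.
\end{multline*}
\end{prop}

\begin{proof}
The function $P_iF$ is $s_i$-invariant. By skew-symmetry and Lemma \ref{llocal}, it has the same polar part as $Q_iF$ along $x_i=x_{i+1}$. This gives the first assertion.

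Let $X$ be the set of functions $G$ of three variables whose polar parts along $x_1=x_2$, $x_2=x_3$ and $x_1=x_3$ are those of $Q_1F$, $Q_2F$ and $s_1Q_2F$. The Jacobi condition says that $X$ contains an $\fS_3$-invariant. The existence of such an invariant implies (H). Conversely, skew-symmetry and (H) show that $X$ is stable under $s_1$ and $s_2$, so that we may average if $X$ is nonempty.

It remains to show that $X$ is nonempty exactly when (J) holds. Put $y_r=x_r-x_3$. Decompose by powers of $x_3$ and by homogeneous degree $k$ in $y_1,y_2$. Each piece asks for a rational section of $\cO(k)$ on $\mathbb P^1$ with given polar parts at three points and no other poles. By the residue theorem and Serre duality, it exists exactly when the sum of the residues against $y_1^py_2^q$ vanishes for $p+q=-k-2$. For $x_3=0$ this is (J). The condition for the other powers of $x_3$ follows from (J), since the translate of $F$ by $x_3$ is again a solution (Lemma \ref{llocal}).
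\end{proof}

Condition (H) is the singular part of the hexagon axiom of \cite{ek}. Condition (J) is the commutator formula for $a_p$ and $b_q$, twisted by $\S$ and applied to a third generator. For $\S=1$, condition (H) is empty and (J) is the usual Jacobi identity.

The next result shows that the form of our relations loses no generality.

\begin{prop}\label{pconverse}
Let $K$ be a weak quantum vertex algebra generated by $H$, filtered by the spans $K_d$ of the words of degree $\le d$. Suppose that the identity of $H$ extends to an isomorphism of nonlocal vertex algebras $A(\S)\to\gr K$. Then $K\cong V(\S,P)$ for a contraction $P$ satisfying the Jacobi condition.
\end{prop}

\begin{proof}
By Lemma \ref{lrational}, the products $Y(a_1,x_1)\cdots Y(a_n,x_n)\one$ form a $K$-valued system $F$. Weak associativity gives
$$F(\dots;u,x+z;v,x;\dots)=F(\dots;Y(u,z)v,x;\dots),$$
and words are inserted by their vertex operators. In view of this formula and $\S$-locality, $F$ is a solution for $P$ as soon as \eqref{erel} holds for $n=2$.

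Let $\mathcal P$ be the set of two-point functions $P_1F$, as $P$ runs through all contractions. Suppose that a finite sum $\sum f(x_1-x_2)Y(u,x_1)Y(v,x_2)\one$ has coefficients in $K_{d-1}$. Then $\sum u\otimes v\otimes f$ has filtration degree less than $d$, since otherwise its leading part would contradict the nondegeneracy of $\gr K$. Together with $\S$-locality, this shows that $\mathcal P$ is stable under $s_1$ and contains $\ell=F-s_1F$. The function $F'=F-\ell/2$ is $s_1$-invariant.

Let $\mathcal L$ be the $\C[[x]]$-span of the tensors $a\otimes b$ and $\S(x)(b\otimes a)$, for $a\in H^\alpha$, $b\in H^\beta$ and $\alpha\le\beta$. It is a lattice in $H\otimes H\otimes\C((x))$. A two-point function $G$ and its image $s_1G$ are both $1$-regular exactly when $G$ has no pole on $\mathcal L$, with $x=x_1-x_2$. Choose a basis $\xi_k$ of $\mathcal L$, homogeneous for the degree. The polar part of $F'(\xi_k)$ is a finite sum $\sum_j(x_1-x_2)^{-j-1}Y(c_{kj},x_2)\one$. Here $c_{kj}\in K_{\deg\xi_k-1}$, because $\gr K=A(\S)$. These values on the $\xi_k$ define an element $\pi\in\mathcal P$, and both $F'-\pi$ and $F'-s_1\pi$ are $1$-regular.

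So \eqref{erel} holds for a contraction with $P_1F=(\ell+\pi+s_1\pi)/2$. We obtain a filtered homomorphism $V(\S,P)\to K$. The composite $A\to\gr V(\S,P)\to\gr K$ is bijective, and its first map is surjective. Hence $V(\S,P)$ is of PBW type and is isomorphic to $K$. The Jacobi condition follows from Lemma \ref{lextend}.
\end{proof}

\section{Quantum vertex algebras associated with Zamolodchikov-Faddeev algebras}

In this section we apply Theorem \ref{tmain}, first to the modules $V(H,\S)$ and then to Zamolodchikov-Faddeev algebras in their original form.

Let $H$ be concentrated in degree $1$. Assume that $\S$ is regular on $H^\beta\otimes H^\alpha$ for $\alpha\le\beta$, and fix pairings $\<\cdot,\cdot\>:H^\alpha\otimes H^\beta\to\C$ for $\alpha\le\beta$. A \emph{module} is a space $W$ with fields $a(x)\in\Hom(W,W((x)))$, linear in $a\in H$, which satisfy \eqref{eZF} for $a\in H^\alpha$, $b\in H^\beta$ and $\alpha\le\beta$. A vector $e$ is \emph{vacuum-like} if $a(x)e\in W[[x]]$ for all $a$. A \emph{vacuum module} is a module generated by such a vector. With one color these are the notions of \cite{li2}. Let
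$$Q(a\otimes b)=\<a,b\>\,\one\otimes\one\otimes x^{-1}\quad\mbox{for }\alpha\le\beta,$$
and let $Q$ vanish on the other components. A contraction with values in $\one\otimes\one\otimes\C((x))$, such as $Q$, can be regarded as a $\C$-valued two-point function.

\begin{lem}\label{lZF}
{\rm(1)} If $e$ is a vacuum-like vector of a module, then the products $a_1(x_1)\cdots a_n(x_n)e$ form an $\fS_n$-invariant system $F$, and $F-Q_iF$ is $i$-regular.

{\rm(2)} Let $P$ be a contraction with values in $\one\otimes\one\otimes\C((x))$ such that $P$ is $s_1$-invariant and $P-Q$ is $1$-regular. Then $V(\S,P)$ is the universal vacuum module. Its modules as a nonlocal vertex algebra are exactly the modules for \eqref{eZF}.
\end{lem}

\begin{proof}
Multiplying \eqref{eZF} by $x_1-x_2$ gives \eqref{eSlocal} for $\alpha\le\beta$. Multiplying further by a power of $x_1-x_2$ and inverting $\S$ gives it in the other order. By Lemma \ref{lrational} the products form a system, and it is invariant. The left side of \eqref{eZF}, inserted in a product, is then the difference of two expansions of one function. This difference is $\sum_j\varphi_j\frac1{j!}\partial_{x_2}^jx_2^{-1}\delta(x_1/x_2)$, where $\sum_j\varphi_j(x_1-x_2)^{-j-1}$ is the polar part. So for an invariant system, \eqref{eZF} is equivalent to the regularity of $F-Q_iF$. This proves (1). It also shows that $V(\S,P)$ is a vacuum module, which is universal by Proposition \ref{puniv}.

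For the last assertion we follow \cite[Proposition 2.18]{li2}. The fields of a module $W$ generate a weak quantum vertex algebra inside $\Hom(W,W((x)))$, in which \eqref{eZF} holds again and $1_W$ is vacuum-like \cite[Theorem 2.6 and Proposition 2.12]{li2}. The resulting map from $V(\S,P)$ makes $W$ a $V(\S,P)$-module \cite[Theorem 2.11]{li2}. Conversely, the $\S$-Jacobi identity holds on every $V(\S,P)$-module \cite[Remark 2.5]{li2}, and its residue is \eqref{eZF}.
\end{proof}

We first take one color. Regard the form as a linear map on $H\otimes H$, and consider the conditions
\begin{align}
\<\cdot,\cdot\>\,\S(0)(b\otimes a)&=-\<a,b\>,\label{eskew}\\
\<\cdot,\cdot\>_{12}\,\S_{23}(x)\S_{13}(x)&=\<\cdot,\cdot\>_{12}.\label{einv}
\end{align}
We call the form \emph{$\S$-invariant} if \eqref{einv} holds. Let $B$ be the algebra attached to $(H,\S(0))$ in Section 3.

\begin{thm}\label{tLi}
Let $H$ be a finite-dimensional space with a bilinear form, and let $\S(x)$ be a unitary rational quantum Yang-Baxter operator on $H$ without a pole at $x=0$. The following are equivalent.

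{\rm(a)} The map $a\mapsto a_{-1}\one$ from $H$ to $V(H,\S)$ is injective.

{\rm(b)} The form satisfies \eqref{eskew} and \eqref{einv}.

{\rm(c)} Any basis of $B$ consisting of words gives a basis of $V(H,\S)$.

\noindent
If they hold, $V(H,\S)$ is a nondegenerate quantum vertex algebra. If the form is nondegenerate, then $V(H,\S)$ is irreducible when {\rm(b)} holds and is zero otherwise.
\end{thm}

\begin{proof}
Clearly (c) implies (a). For any system $F$, the residue of $s_1s_2Q_1F-Q_2F$ along $x_2=x_3$, evaluated on $c\otimes a\otimes b$, is
\begin{equation}\label{eresidue}
\begin{gathered}
\sum_k\varphi_k(x_2-x_1)F(c_k,x_1),\quad\mbox{where}\\
\sum_k\varphi_k(x)c_k=\<\cdot,\cdot\>_{12}\bigl(\S_{23}(x)\S_{13}(x)-1\bigr)(a\otimes b\otimes c).
\end{gathered}
\end{equation}

Assume (a), with $H\ne0$, so that $\one\ne0$. Let $F$ be the system of Lemma \ref{lZF}(1) for $e=\one$. Comparing residues in $F=s_1F$ for $n=2$ gives \eqref{eskew}. The identity $F=s_1s_2F$ for $n=3$ shows that the residue \eqref{eresidue} vanishes. Setting $x_1=0$ and using (a) gives \eqref{einv}.

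Assume (b), and put $P=(Q+s_1Q)/2$. Equation \eqref{eskew} is the skew-symmetry of Proposition \ref{pexplicit}, so $V(H,\S)=V(\S,P)$ by Lemma \ref{lZF}. The poles in (H) are simple, so (H) holds by \eqref{eresidue} and \eqref{einv}. In (J), every term is the residue of a series with no negative powers of one of the variables, so all terms vanish. Proposition \ref{pfree} and Theorem \ref{tmain} now give (c), and show that $V(H,\S)$ is a nondegenerate quantum vertex algebra.

Let the form be nondegenerate. If (b) fails, then $a_{-1}\one=0$ for some $a\ne0$. Since $b_0a_{-1}\one=\<b,a\>\one$ for all $b$, we get $\one=0$.

Suppose that (b) holds. By \eqref{eZF} and induction, $a_mV_n\subset V_{n-1}$ for $m\ge0$. Let $v\in V_n\setminus V_{n-1}$ with $n\ge1$. To prove irreducibility it suffices to show that $a_mv\ne0$ for some $a$ and some $m\ge0$. Modulo $V_{n-1}$, the vector $v$ is a combination of $n$-letter words with negative modes. This combination defines a functional $\omega$ on $\Hom(H^{\otimes n},\cO_n)$ involving finitely many Taylor coefficients, and $\omega(\Phi)\ne0$ for some $\fS_n$-invariant $\Phi$.

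Let $\Psi\in L_{n-1}^{\fS_{n-1}}$. By Lemma \ref{lextend} there is a $\C$-valued solution $F$ which vanishes for fewer than $n-1$ variables and equals $\Psi$ for $n-1$ variables. Summing the residues at $y=x_1,\dots,x_n$ gives
$$\Res_y\,y^mF(a,y;\dots)=\sum_{w\in\fS_n/\fS_{n-1}}w\bigl(x_1^m\<a,\cdot\>\otimes\Psi\bigr).$$
The value of $F$ on $a_mv$ is $\omega$ of this function. Expand $\Phi$ in powers of $x_1$. Since the form is nondegenerate, $\Phi$ is a convergent sum of functions $x_1^m\<a,\cdot\>\otimes\Psi$, and its symmetrization is $n\Phi$. So $\omega$ is nonzero on one of the symmetrized terms, and the corresponding $a_mv$ is nonzero.
\end{proof}

For $\S(0)=1$, Li calls $V(H,\S)$ of PBW type if its associated graded space, for the filtration by $m_1+\cdots+m_r$ on the vectors $a^1_{-m_1}\cdots a^r_{-m_r}\one$, is free over $S(H\otimes t^{-1}\C[t^{-1}])$. This graded space is always a cyclic module \cite[Lemma 4.1]{li2}, so the condition is equivalent to (c). It forces $\S$ to be a unitary Yang-Baxter operator (\cite[Theorem 4.4]{li2} and the comment following it). We therefore obtain:

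\begin{coro}\label{cLi}
Let $H$ be finite-dimensional with a bilinear form, and let $\S(x):H\otimes H\to H\otimes H\otimes\C[[x]]$ be linear with $\S(0)=1$. Then $V(H,\S)$ is of PBW type if and only if $\S(x)$ is a unitary rational quantum Yang-Baxter operator and the form is skew-symmetric and $\S$-invariant.
\end{coro}

\begin{exa}
Let $H$ be a symplectic plane and $\S(x)=e^x\cdot1$. This is a unitary Yang-Baxter operator with $\S(0)=1$, but \eqref{einv} fails. Hence $V(H,\S)=0$.
\end{exa}

We turn to the original Zamolodchikov-Faddeev algebras. Let $U$ be finite-dimensional, and let $S(x)$ be a unitary rational quantum Yang-Baxter operator on $U$ without a pole at $x=0$. Choose a basis $e_i$ with dual basis $e^i$, and write $S(x)(e_i\otimes e_j)=S_{ij}^{kl}(x)\,e_k\otimes e_l$, summing over repeated indices. The relations are
\begin{equation}\label{eoriginal}
\begin{aligned}
e_i(x_1)e_j(x_2)&=S_{ji}^{lk}(x_2-x_1)\,e_l(x_2)e_k(x_1),\\
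e^i(x_1)e^j(x_2)&=S^{ji}_{lk}(x_2-x_1)\,e^l(x_2)e^k(x_1),\\
e_i(x_1)e^j(x_2)&=S_{il}^{kj}(x_1-x_2)\,e^l(x_2)e_k(x_1)+\delta_i^j\,x_2^{-1}\delta\left(\frac{x_1}{x_2}\right).
\end{aligned}
\end{equation}
These are the relations recalled in \cite[Remark 2.20]{li2}, with the formal delta function in place of Dirac's. Denote by $t_1$ and $t_2$ the transpositions in the two tensor factors.

\begin{thm}\label{tZF}
Suppose that $S(x)^{t_2}$ is invertible over $\C((x))$. Then the universal vacuum module for \eqref{eoriginal} is a nondegenerate quantum vertex algebra, and its modules are exactly the modules for \eqref{eoriginal}. It has a basis consisting of the vectors $uu'\one$, where $u$ and $u'$ run through bases of words for the algebras attached to $(U,S(0))$ and $(U^*,S(0)^{t_1t_2})$.
\end{thm}

\begin{proof}
Give $H=U\oplus U^*$ two colors, with $U<U^*$. Define $\S$ by its blocks
$$\S^{UU}=S,\qquad\S^{U^*U^*}=S^{t_1t_2},\qquad\S^{UU^*}=(S^{t_2})^{-1},\qquad\S^{U^*U}=(S^{-1})^{t_1}.$$
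This operator is unitary, and only the block $\S^{UU^*}$ can have a pole. For $Z=U$ and for $Z=U^*$ we have
\begin{equation}\label{edual}
\S^{UZ}=\bigl((\S^{U^*Z})^{t_1}\bigr)^{-1}.
\end{equation}
Transposing the Yang-Baxter equation in the first factor and using \eqref{edual}, we see that the equation on $U^*\otimes Z\otimes Z'$ implies the equation on $U\otimes Z\otimes Z'$. It holds on $(U^*)^{\otimes3}$ by full transposition. By unitarity the order of the three factors is immaterial. Hence it holds on $H^{\otimes3}$.

Take the canonical pairing on $U\otimes U^*$, and the zero pairing on $U\otimes U$ and on $U^*\otimes U^*$. Then \eqref{eZF} becomes \eqref{eoriginal}. Moreover, \eqref{edual} says that \eqref{einv} holds on $U\otimes U^*\otimes H$. The contraction $P=Q+s_1Q$ satisfies the hypotheses of Lemma \ref{lZF}(2), and $\S$ is free by Proposition \ref{pfree}. By Theorem \ref{tmain}, it remains to verify the Jacobi condition.

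We need an $\fS_3$-invariant $G$ such that $G-Q_iF$ is $i$-regular for $i=1,2$. An invariant is determined by its sorted components. Let these be zero on $U^{\otimes3}$ and on $(U^*)^{\otimes3}$, and set
$$G=(1+s_1)Q_2F\ \mbox{ on }U\otimes U\otimes U^*,\qquad G=(1+s_2)Q_1F\ \mbox{ on }U\otimes U^*\otimes U^*.$$
Each is invariant under the transposition which preserves its colors. Since $S$ has no pole, these components have no pole between two variables of the same color. By Lemma \ref{ltransport}, the same holds for adjacent variables of the same color in all other components.

For an adjacent pair of colors $(U,U^*)$, the sorted components have the required pole by construction. The remaining cases are $U\otimes U^*\otimes U$ with $i=1$, and $U^*\otimes U\otimes U^*$ with $i=2$. They are obtained from the sorted ones by moving the third variable past the pair. By \eqref{eresidue} and \eqref{einv}, this move interchanges the polar parts of $Q_1F$ and $Q_2F$. So the required poles occur in these cases too.
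\end{proof}

\begin{exa}
Let $\dim U=N$, let $\sigma$ be the flip, and let $c\ne0$. Yang's solution
$$S(x)=\frac{x+c\sigma}{x+c}$$
is unitary, and $S(0)=\sigma$. The operator $\sigma^{t_2}$ has rank one. Hence $S(x)^{t_2}$ is invertible over $\C((x))$, although for $N\ge2$ its inverse has a pole at $x=0$. The algebra attached to $(U,\sigma)$ has the relations $a_{-m}b_{-n}=a_{-n}b_{-m}$. So the quantum vertex algebra of Theorem \ref{tZF} has the basis
$$(e_{i_1})_{-m_1}\cdots(e_{i_r})_{-m_r}\,(e^{j_1})_{-n_1}\cdots(e^{j_s})_{-n_s}\one,$$
where $m_1\ge\cdots\ge m_r\ge1$, $n_1\ge\cdots\ge n_s\ge1$, and the indices $i$ and $j$ are arbitrary. Counted by $\sum m_k+\sum n_k$, these vectors have the generating function $\prod_{m\ge1}(1-Nq^m)^{-2}$. For $N\ge2$ their number grows exponentially, in contrast with a basis of a symmetric algebra.
\end{exa}

\end{document}
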